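\documentclass[preprint,showpacs,showkeys,preprintnumbers,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newcommand{\rt}{\tilde{r}}
\newcommand{\rA}{\tilde{r}_A}
\newcommand{\drA}{\dot{\tilde{r}}_A}
\newcommand{\al}{\bm{\alpha}}

\begin{document}

\title{Exact Spectrum of Fermions Tunneling from Apparent Horizon of FRW Universe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the paper [arXiv:0812.4217], a WKB solution of the Dirac equation was used to assign the temperature $T=1/2\pi\rA$ to the apparent horizon of the Friedmann-Robertson-Walker (FRW) universe. Other calculations give the Kodama-Hayward temperature instead. In this paper, we find the distribution of Kodama energy for the quantized Dirac field without the WKB approximation. For any mass and any Hadamard state, the modes leaving the horizon have a Fermi-Dirac spectrum. Its temperature depends on the slice on which the energy is defined, and interpolates between the two values in the literature. On slices of constant cosmic time, massless fermions in the conformal vacuum are exactly thermal at $T=1/2\pi\rA$ in every mode inside the horizon, however fast the horizon moves. Conversely, no other temperature can be exact on any spherical spacelike slice. For massive fermions in a flat universe we bound the departure from this spectrum explicitly, uniformly in the mode and in the mass.
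\end{abstract}

\pacs{04.62.+v, 04.70.Dy, 98.80.Jk.}

\keywords{Fermions, tunneling, Hawking radiation, Kodama energy, FRW Universe.}

\maketitle

In the paper \cite{li}, Li \textit{et al} extended to fermions the tunneling calculation of Cai \textit{et al} \cite{cai1} for the apparent horizon of the FRW universe. At the lowest order of the WKB approximation they found the probability $\exp[-2\pi\omega\rA]$, where $\omega$ is the Kodama energy and $\rA$ is the horizon radius. In this paper, we will compute the spectrum of the quantized field exactly, and determine in what sense the horizon has this temperature and no other.

The temperature is an input of horizon thermodynamics. Following Jacobson \cite{jacobson}, Cai and Kim \cite{caikim} derived the Friedmann equations from the Clausius relation. The first law can also be written with Hayward's surface gravity \cite{hayward,akbar}. The two temperatures used in these approaches are
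\begin{eqnarray}
T_{CK}=\frac{1}{2\pi\rA}\;,\qquad
T_{KH}=\frac{1}{2\pi\rA}\left(1-\frac{\drA}{2H\rA}\right)\;,\label{two}
\end{eqnarray}
where $H$ is the Hubble parameter. Each goes with its own definition of heat, so the first law does not choose between them. This remains true for the quantum Clausius relation found recently in \cite{gong}.

The tunneling method \cite{parikh,kerner} has not settled the choice either. It gives $T_{CK}$ in \cite{cai1,li,zhu} and $T_{KH}$ in \cite{dicri,helou}, and in \cite{hu} the first value was tied to a horizon at rest. These calculations keep only the singular part of a one-particle wave function at the horizon, and they do not specify the quantum state.

Rigorous derivations go back to Fredenhagen and Haag \cite{fh}, who propagated a mode backwards until it probes only the universal short-distance singularity of the state. Fermions from black holes were treated in \cite{bachelot}, and the connection with tunneling was made by Moretti and Pinamonti \cite{mp}. The closest result for dynamical horizons is due to Kurpicz, Pinamonti and Verch \cite{kpv}. They showed that a scalar field is thermal at Hayward's temperature in a scaling limit onto a null surface through an outer trapping horizon. Alves \cite{alves} has added error estimates for detectors in Vaidya spacetimes. To our knowledge, no exact spectrum at finite distance from a moving cosmological horizon has been derived, and the two values (\ref{two}) have not been obtained from one field-theoretic calculation.

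In this paper, we will use the Hamiltonian of the Kodama energy on a spherical slice, which is the operator whose eigenvalue problem was solved approximately in \cite{li}. We obtain four results.

(i) For any mass and any Hadamard state, the modes leaving the horizon have the Fermi-Dirac spectrum (\ref{main}). The temperature is $T_{CK}$ on slices of constant cosmic time and tends to $T_{KH}$ as the slice becomes null.

(ii) On slices of constant cosmic time, massless fermions in the conformal vacuum have this spectrum in every mode inside the horizon, with no limit taken, Eq.~(\ref{exact}).

(iii) If a Hadamard state of any mass is exactly thermal inside the horizon on some spherical spacelike slice, then its temperature is $T_{CK}$.

(iv) For massive fermions in a flat universe, the departure from the thermal spectrum obeys the explicit bounds (\ref{bound}) and (\ref{slow}).

We first collect the geometrical facts. In isotropic coordinates the FRW metric is
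\begin{eqnarray}
ds^2=-dt^2+\frac{a^2(t)\,d\bm{x}^2}{(1+kx^2/4)^2}\;,\qquad x=|\bm{x}|\;,\quad k=0,\pm1\;.
\end{eqnarray}
The areal radius is $\rt=ax/(1+kx^2/4)$, and the apparent horizon lies at $\rA=(H^2+k/a^2)^{-1/2}$. We assume that $a(t)$ is smooth, $H>0$ and $H^2+k/a^2>0$. Let $g_{ab}$ be the $(t,x)$ part of the metric and $D_a$ its covariant derivative. Direct differentiation gives
\begin{eqnarray}
D^a\rt D_a\rt=1-\frac{\rt^2}{\rA^2}\;,\qquad
D_aD_b\rt=-\frac{\rt}{\rA^2}\left(g_{ab}+\frac{\drA}{H\rA}D_at\,D_bt\right)\;.\label{hess}
\end{eqnarray}

Let $\Sigma$ be a smooth spherically symmetric spacelike slice through the center, not necessarily of constant $t$. Its metric can be written as $\Lambda(x)^2d\bm{x}^2$, and from now on $\bm{x}$ denotes these coordinates on $\Sigma$. Let $e_0$ be its future unit normal and $e_1$ its outward radial unit vector. The rapidity $\zeta$ of the slice is defined by $e_0(t)=\cosh\zeta$ and $e_1(t)=\sinh\zeta$. The Kodama vector \cite{kodama} is
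\begin{eqnarray}
K=Ne_0-Ue_1\;,\qquad N=e_1(\rt)\;,\quad U=e_0(\rt)\;.
\end{eqnarray}
Radial light rays move relative to $K$ with the coordinate speeds $c_\pm=(U\pm N)/\Lambda$.

We suppose that $\Sigma$ first meets the horizon at $x=x_A$, and call the ball $x<x_A$ the inside, $B$. Since $N^2-U^2=1-\rt^2/\rA^2$ and $H>0$, we have $c_+>0$ on the closed ball, $c_-<0$ in $B$, and $c_-(x_A)=0$. We suppose that this zero is simple and put $\kappa=c_-'(x_A)>0$. The vector $D_{e_1}(e_0-e_1)$ is parallel to $e_0-e_1$, which annihilates $\rt$ at the horizon. Hence $\kappa=e_1^a(e_0-e_1)^bD_aD_b\rt$, and (\ref{hess}) gives
\begin{eqnarray}
\kappa=\frac{1}{\rA}\left[1-\frac{\drA}{2H\rA}\left(1-e^{-2\zeta}\right)\right]\;,\label{kappa}
\end{eqnarray}
with all quantities evaluated at $x_A$. Any $\zeta$ for which this is positive is realized by bending a slice of constant $t$ in a thin layer next to the horizon. Up to sign, $\kappa$ is the surface gravity of Nielsen and Visser \cite{nv} evaluated on $\Sigma$. That such classical definitions depend on the slicing is known \cite{ny,pkn}. We will also need
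\begin{eqnarray}
g(D_{e_1}K,e_1)=-e_1^ae_0^bD_aD_b\rt=\frac{\rt\cosh\zeta}{H\rA^3}\,e_1(\rA)\;.\label{shear}
\end{eqnarray}

Now we turn to the Dirac equation $(\gamma^ae_a^\mu\nabla_\mu+m)\Psi=0$, with $\hbar=1$ and $m\geq0$. We drag the coordinates of $\Sigma$ along $K$, so that $K=\partial_\tau$ and $\Sigma$ is $\tau=0$. We use the tetrad formed by the normal of the $\tau$ slices and the $O(3)$-covariant triad that equals $\Lambda^{-1}\partial_i$ on $\Sigma$. The totally antisymmetric part of the spin connection vanishes by reflection symmetry, so the Dirac operator is $\gamma^a(e_a^\mu\partial_\mu+\frac12\nabla_\mu e_a^\mu)$. Let $\psi$ be $\Psi$ times the fourth root of the determinant of the spatial metric. On $\Sigma$ the equation becomes $i\partial_\tau\psi=h\psi$, with
\begin{eqnarray}
h=\frac12\left(c^jp_j+p_jc^j\right)+mN\beta\;,\qquad
c^j=\frac{1}{\Lambda}\left(N\alpha^j+U\frac{x^j}{x}\right)\;.\label{h}
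\end{eqnarray}
Here $p_j=-i\partial_j$, $\alpha^j=-\gamma^0\gamma^j$, $\beta=i\gamma^0$, and the scalar product is $\langle f,f'\rangle=\int f^\dagger f'd^3x$. The operator $h$ is the Kodama energy on $\Sigma$.

To make $h$ self-adjoint we cut off $N$ and $U$ smoothly and radially, a little outside the closed ball. A symmetric first-order operator with smooth compactly supported coefficients is essentially self-adjoint on test functions, and $V_\tau=e^{ih\tau}$ preserves them \cite{chernoff}. For $\psi=V_\tau f$ we have $\partial_\tau|\psi|^2=\partial_j(\psi^\dagger c^j\psi)$. The radial component of $c^j$ has the eigenvalues $c_\pm$, which are non-negative at $x_A$, so the norm of $\psi$ outside $B$ cannot increase. Therefore
\begin{eqnarray}
V_\tau L^2(B)\subset L^2(B)\;,\qquad\tau\geq0\;.\label{inv}
\end{eqnarray}
It follows that $\langle f,V_\tau f\rangle$ does not depend on the cutoff for $f\in L^2(B)$, and neither does the energy distribution $d\rho_f(\omega)$ of the mode $f$.

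The mode $V_\tau f$ has the same energy distribution as $f$, and the evolution generated by $h$ turns it into $f$ after a Kodama time $\tau$. We will see that for large $\tau$ it describes a fermion just leaving the horizon. It is still a mode on $\Sigma$, and its occupation will be evaluated in the actual state on $\Sigma$.

With $\hat{a}(f)=\int f^\dagger\psi\,d^3x$, a state defines a density matrix $0\leq P\leq1$ by $\langle\hat{a}(f)^\dagger\hat{a}(f')\rangle=\langle f',Pf\rangle$. The filled Dirac sea of a massless field in flat space has
\begin{eqnarray}
P_0=\frac12\left(1-\al\cdot\hat{\bm{p}}\right)\;,\qquad\hat{\bm{p}}=\bm{p}/p\;.
\end{eqnarray}
We call a state regular if $P-P_0$ is a compact operator in a neighborhood of the closed ball. Every Hadamard state is regular. Indeed, there is a Hadamard state whose $P$ is a pseudodifferential operator of order zero with the principal symbol $P_0$ \cite{gs}, the two-point functions of Hadamard states differ by smooth kernels \cite{hollands,sv}, and operators of order $-1$ are locally compact.

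To find $V_\tau f$ we separate the angles. We write $\psi=(\psi_+Y_++\psi_-Y_-)/x$, where the spinor harmonics $Y_\pm$ are eigenvectors of $\al\cdot\bm{x}/x$ with the eigenvalues $\pm1$. The standard reduction \cite{thaller} gives, in the partial wave $\lambda=\pm1,\pm2,\dots$,
\begin{eqnarray}
h=\left(\begin{array}{cc}
-i(c_+\partial_x+\frac12c_+') & w\\
\bar{w} & -i(c_-\partial_x+\frac12c_-')
\end{array}\right)\;,\qquad w=N\left(m-\frac{i\lambda}{\rt}\right)\;.\label{radial}
\end{eqnarray}
Let us put
\begin{eqnarray}
\psi_\pm=|c_\pm|^{-1/2}e^{i\omega S_\pm}b_\pm\;,\qquad S_\pm(x)=\int_0^x\frac{dx}{c_\pm}\;.\label{ansatz}
\end{eqnarray}
On a slice of constant $t$, the phases $\omega S_\pm$ are the two radial actions of \cite{li}, where the variation of $b_\pm$ was neglected. The exact equation $h\psi=\omega\psi$ reads
\begin{eqnarray}
b_+'=-\frac{iw\,e^{-i\omega(S_+-S_-)}}{\sqrt{|c_+c_-|}}\,b_-\;,\qquad
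b_-'=\frac{i\bar{w}\,e^{i\omega(S_+-S_-)}}{\sqrt{|c_+c_-|}}\,b_+\;.\label{b}
\end{eqnarray}
At the horizon $S_+$ is finite, while $S_-=\kappa^{-1}\ln[(x_A-x)/\delta_0]+o(1)$ with a constant $\delta_0$. The coefficients in (\ref{b}) are thus integrable up to $x_A$ whenever $|\textrm{Im}\,\omega|<\kappa/2$. Every solution has a limit $b(x_A)$, which determines it, and the solutions depend continuously on $\omega$. For real $\omega$ and $x\geq x_1>0$, Gronwall's inequality gives $|b(x)|\leq C|b(x_A)|$ with $C$ independent of $\omega$.

At the center the solutions behave as $x^{\pm|\lambda|}$, and only the regular one is square integrable. For real $\omega$ the flux $|b_+|^2-|b_-|^2$ is constant. It vanishes for the regular solution, which therefore has $b_+(x_A)\neq0$.

Now let $f$ be smooth, in one partial wave, and supported in $0<x<x_1$ with $x_1<x_A$. For $\textrm{Im}\,\omega<0$ define
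\begin{eqnarray}
\chi_\omega=(h-\omega)^{-1}f=-i\int_0^\infty e^{-i\omega\tau}V_\tau f\,d\tau\;.\label{laplace}
\end{eqnarray}
By (\ref{inv}) it vanishes outside $B$. Its upper component is continuous at $x_A$, because $c_+\neq0$ there. So $\chi_\omega$ is the solution of $(h-\omega)\chi=f$ that is regular at the center and has $b_+(x_A)=0$. Since the regular homogeneous solution has $b_+(x_A)\neq0$, this boundary value problem is uniquely solvable on and near the real axis, and $\chi_\omega$ extends continuously to real $\omega$.

Let $A(\omega)$ be the value of $b_-(x_A)$ for $\chi_\omega$. For real $\omega$, Eq.~(\ref{radial}) gives $\textrm{Im}(\chi_\omega^\dagger f)=-\frac12(|b_+|^2-|b_-|^2)'$. Integrating over $x$ and using Stone's formula, we get
\begin{eqnarray}
d\rho_f(\omega)=-\frac{1}{\pi}\textrm{Im}\langle f,\chi_\omega\rangle\,d\omega=|A(\omega)|^2\frac{d\omega}{2\pi}\;.\label{rho}
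\end{eqnarray}
As $\|hf\|$ is finite, $(1+\omega^2)|A|^2$ is integrable, and hence so is $A$. For $x_1<x<x_A$ we have $|b(x;\omega)|\leq C|A(\omega)|$, so (\ref{laplace}) can be inverted along the real axis:
\begin{eqnarray}
|c_-|^{1/2}(V_\tau f)_-(x)=\frac{i}{2\pi}\int e^{i\omega[\tau+S_-(x)]}\,b_-(x;\omega)\,d\omega\;,\qquad\tau>0\;.
\end{eqnarray}
We let $\tau\to\infty$ at fixed $y=\tau+S_-(x)$, so that $x\to x_A$. By dominated convergence the right side tends to
\begin{eqnarray}
\phi(y)=\frac{i}{2\pi}\int e^{i\omega y}A(\omega)\,d\omega\;.
\end{eqnarray}
The norm of the left side in $L^2(dy)$ is that of $(V_\tau f)_-$ in $L^2(dx)$, so it is at most $\|f\|$. By (\ref{rho}), the norm of the limit $\phi$ equals $\|f\|$. No norm is lost, so the convergence holds in $L^2$ and the upper component tends to zero. Inserting the behavior of $c_-$ and $S_-$ at the horizon, we obtain, up to an error whose norm tends to zero,
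\begin{eqnarray}
V_\tau f\simeq\left(\begin{array}{c}0\\ \delta^{-1/2}\Phi(s)\end{array}\right)\;,\qquad
s=\frac{x_A-x}{\delta}\;,\quad\delta=\delta_0e^{-\kappa\tau}\;,\label{scale}
\end{eqnarray}
where $\Phi(s)=0$ for $s<0$ and
\begin{eqnarray}
\Phi(s)=\frac{i}{2\pi\sqrt{\kappa}}\int A(\omega)\,s^{-1/2+i\omega/\kappa}\,d\omega\;,\qquad s>0\;.\label{Phi}
\end{eqnarray}

It remains to find the occupation of the modes (\ref{scale}), following the idea of \cite{fh}. They tend weakly to zero, so the compact operator $P-P_0$ does not contribute. The operator $P_0$ is the negative spectral projection of $\al\cdot\bm{p}$, and it preserves each partial wave. In the variable $s$,
\begin{eqnarray}
\delta\,\al\cdot\bm{p}=\left(\begin{array}{cc}i\partial_s&0\\0&-i\partial_s\end{array}\right)
+\frac{\delta\lambda}{x_A-\delta s}\left(\begin{array}{cc}0&-i\\i&0\end{array}\right)\;.
\end{eqnarray}
On test functions, which form a core for the first term, the second term tends to zero. This gives strong resolvent convergence. Zero is not an eigenvalue of the limit, so the negative spectral projections converge strongly \cite{rs}. On the lower component, $P_0$ therefore tends to the projection onto $q<0$, where $q=-i\partial_s$.

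The Fourier transform of a single power in (\ref{Phi}) is
\begin{eqnarray}
\int_0^\infty e^{-iqs}s^{-1/2+i\nu}ds=\Gamma\left(\tfrac12+i\nu\right)|q|^{-1/2-i\nu}e^{\mp i\pi/4}e^{\pm\pi\nu/2}\;,\qquad\pm q>0\;.
\end{eqnarray}
Since $|\Gamma(\frac12+i\nu)|^2=\pi/\cosh\pi\nu$, the Plancherel formula for the Mellin transform shows that the frequency $\omega=\kappa\nu$ has the fraction $1/(1+e^{2\pi\nu})$ of its weight at $q<0$. Finite sums of the modes considered are dense in $L^2(B)$, and $P$ is bounded. With (\ref{rho}) we conclude that, for every regular state and every $f\in L^2(B)$,
\begin{eqnarray}
\lim_{\tau\to\infty}\langle V_\tau f,PV_\tau f\rangle=\langle f,n(h)f\rangle\;,\qquad
n(\omega)=\frac{1}{e^{\omega/T}+1}\;,\qquad T=\frac{\kappa}{2\pi}\;,\label{main}
\end{eqnarray}
where $\kappa$ is given by (\ref{kappa}).

This is result (i). For $\omega<0$, the quantity $1-n(\omega)=n(|\omega|)$ counts antifermions. The ratio $n/(1-n)=e^{-\omega/T}$ is the tunneling probability of \cite{li} when $\zeta=0$. For $\zeta\to\infty$ the slice approaches the outgoing light cone, and $T$ tends to $T_{KH}$ whenever the latter is positive.

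Equation (\ref{main}) fixes $n(\omega)$ at each energy. To see this, take the solution of (\ref{b}) with $b_+(x_A)=0$ and multiply it by a bump function of $S_-/L$ supported in $(-2,-1)$. Since $b_+=O(\sqrt{x_A-x})$, the resulting mode lies in $B$ and has $\|(h-\omega)f\|/\|f\|=O(1/L)$.

The higher correlation functions are thermal as well. The argument after (\ref{Phi}) applies to any profiles $\Phi$ on the whole line, and their two-point function tends to a projection. A fermionic state whose density matrix is a projection is necessarily the Fock vacuum of that projection. This applies to every limit point of the rescaled states. Hence all correlation functions of the operators $\hat{a}(V_\tau f)$ and $\hat{a}(V_\tau f)^\dagger$ converge to those of the Gibbs state of $h$, even if the original state is not Gaussian.

Next we remove the limit in (\ref{main}). Suppose that a regular $P$ commutes with $h$, in the sense that $\langle hf,Pf'\rangle=\langle f,Phf'\rangle$ for smooth modes supported in the closed ball. By (\ref{inv}), $\langle V_\tau f,PV_\tau f\rangle$ is then independent of $\tau$, so it equals its limit.

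On a slice of constant $t$ we have $\Lambda=a/(1+kx^2/4)$, $N/\Lambda=(1-kx^2/4)/a$ and $U/\Lambda=Hx$. For $m=0$, Eq.~(\ref{h}) becomes
\begin{eqnarray}
h=\frac{1}{a}\,\al\cdot\bm{p}-\frac{k}{8a}\left\{x^2,\al\cdot\bm{p}\right\}+\frac{H}{2}\left(\bm{x}\cdot\bm{p}+\bm{p}\cdot\bm{x}\right)\;.\label{conf}
\end{eqnarray}
The three terms generate a time translation, a special conformal transformation and a dilation of Minkowski space. Thus, although $K$ is in general not a conformal Killing vector, it agrees with one on each slice of constant $t$.

By the conformal vacuum we mean the Minkowski vacuum carried over by the conformal map, for which $P=P_0$ on each such slice. (For $k=-1$ this differs from the ground state of the static hyperbolic universe \cite{cd}.) Put $E=\al\cdot\hat{\bm{p}}$. It clearly commutes with the first and third terms of (\ref{conf}). In momentum space the second term is proportional to $pE\nabla^2+\alpha^j\partial_j$. Using $\partial_jE=(\alpha^j-\hat{p}_jE)/p$, $\alpha^j\partial_jE=2/p$ and $\nabla^2E=-2E/p^2$, we find
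\begin{eqnarray}
\left[pE\nabla^2+\alpha^j\partial_j,E\right]=-\frac{2}{p}+\frac{2}{p}+\left(\{\alpha^j,E\}-2\hat{p}_j\right)\partial_j=0\;.
\end{eqnarray}
No term arises at $p=0$, because $E$ is homogeneous of degree zero and $p^{-2}$ is locally integrable. So $P_0$ commutes with $h$, and at every time $t$
\begin{eqnarray}
\langle\hat{a}(f)^\dagger\hat{a}(f)\rangle=\int\frac{d\rho_f(\omega)}{e^{2\pi\rA(t)\omega}+1}\qquad\textrm{for all }f\in L^2(B)\;.\label{exact}
\end{eqnarray}
This is result (ii). The conformal vacuum is Gaussian, so all its correlation functions inside the horizon are those of the Gibbs state of $h$ at the temperature $T_{CK}$. No condition on $\drA$ has been used.

There is a simple reason for this. On a slice of constant $t$, the operator $h$ involves only $a$, $H$ and $k$. It is therefore the static Hamiltonian of the de Sitter space of radius $\rA(t)$ that is tangent to the universe at that time. Once this is seen, (\ref{exact}) is a relative of the Gibbons-Hawking effect \cite{gh} and of the thermality of conformal vacua in light cones and diamonds \cite{hl,cd}.

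We now show that exact thermality selects $T_{CK}$. Let $\Sigma$ again be any slice as above and let $m$ be arbitrary. Suppose that a Hadamard state satisfies $\langle f,Pf\rangle=\langle f,(e^{h/T'}+1)^{-1}f\rangle$ for all $f\in L^2(B)$ and some $T'$. Then the kernel of $[h,P]$ vanishes in $B\times B$. At distinct points of $\Sigma$, the kernel of $-P$ is $G=\langle\psi(\tau,\bm{x})\psi^\dagger(\tau',\bm{x}')\rangle$. By the Dirac equation in both arguments,
\begin{eqnarray}
\mathcal{D}G=0\quad\textrm{for }\tau=\tau'=0\;,\;\bm{x}\neq\bm{x}'\;,\qquad\mathcal{D}=\partial_\tau+\partial_{\tau'}\;.\label{stat}
\end{eqnarray}

Let $\Omega$ be half the squared geodesic distance, and let $\ell=|\bm{x}-\bm{x}'|$. At nearby spacelike separated points, the two-point function of a Hadamard state is $\gamma^a\nabla_a-m$ applied to $\mathcal{U}_0/\Omega+\mathcal{V}\ln\Omega+\mathcal{W}$ \cite{hollands,sv}. Here $\mathcal{U}_0$ and $\mathcal{V}$ are smooth, $\mathcal{U}_0$ is a nonzero multiple of the identity at coincidence, and $\mathcal{W}$ is $C^2$ if the series for $\mathcal{V}$ is truncated late enough. Thus
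\begin{eqnarray}
G=\Omega^{-2}\left(\gamma^a\nabla_a\Omega\right)\mathcal{U}+\mathcal{R}\;,
\end{eqnarray}
with $\mathcal{U}$ smooth and invertible. The first term is of order $\ell^{-3}$, and $\mathcal{R}=O(\ell^{-2})$. The derivative $\mathcal{D}$ is tangent to the diagonal, so it does not worsen these orders. Since $\det(\gamma^a\nabla_a\Omega)=4\Omega^2$, Eq.~(\ref{stat}) gives
\begin{eqnarray}
0=\textrm{tr}\left(G^{-1}\mathcal{D}G\right)=-6\,\frac{\mathcal{D}\Omega}{\Omega}+\mathcal{D}\ln\det\mathcal{U}+O(\ell)\;.
\end{eqnarray}
When $\bm{x}'\to\bm{x}$ along a unit vector $X$ tangent to $\Sigma$, the ratio $\mathcal{D}\Omega/\Omega$ tends to $(\mathcal{L}_Kg)(X,X)$. The limit of the second term does not depend on $X$, so this quantity is the same in all directions. It vanishes in the angular directions, because $K(\rt)=0$. Hence it vanishes in the radial direction too, and (\ref{shear}) yields
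\begin{eqnarray}
e_1(\rA)=\drA\sinh\zeta=0\qquad\textrm{throughout }B\;.
\end{eqnarray}
Either $t$ is constant on $B$, or $\rA$ is constant, and the universe is de Sitter space, over the time interval that $B$ spans. In both cases (\ref{kappa}) gives $\kappa=1/\rA$, and (\ref{main}) forces $T'=T_{CK}$. This is result (iii).

Finally we estimate the effect of a mass, for $k=0$ and slices of constant $t$. We use physical coordinates, $\Lambda=1$, so that in momentum space
\begin{eqnarray}
h=h_0+iH\left(p\,\partial_p+\tfrac32\right)\;,\qquad h_0=\al\cdot\bm{p}+m\beta\;.
\end{eqnarray}
A matrix function $Q(\bm{p})$ commutes with $h$ if $Hp\,\partial_pQ=i[h_0,Q]$. The solution that tends to $P_0$ at large $p$ is the Bunch-Davies density matrix of de Sitter space with Hubble constant $H$. It is regular, so the argument that led to (\ref{exact}) gives
\begin{eqnarray}
\langle f,Qf\rangle=\langle f,n(h)f\rangle\;,\qquad f\in L^2(B)\;,\quad T=H/2\pi\;.\label{Q}
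\end{eqnarray}
We need to know how fast $Q$ varies with $H$.

The matrices $\bm{\sigma}=(\beta,i\beta E,E)$ obey the Pauli algebra. Write $Q=\frac12(1-\bm{v}\cdot\bm{\sigma})$, $z=2p/H$ and $\mu=2m/H>0$. With a prime on $\bm{v}$ denoting $\partial_z$, the equation for $Q$ is
\begin{eqnarray}
z\bm{v}'=\bm{v}\times(\mu,0,z)\;,\qquad\bm{v}\to(0,0,1)\quad\textrm{as }z\to\infty\;.\label{bloch}
\end{eqnarray}
Substitution and integration by parts show that it is solved by
\begin{eqnarray}
v_1=\int_0^\infty\frac{e^{-zu}J(u)}{1+u^2}\,du\;,\qquad v_2=v_1'\;,\qquad
v_3=\frac{z}{\mu}\int_0^\infty e^{-zu}J(u)\,du\;,\label{v}
\end{eqnarray}
where $J=\mu\,{}_2F_1(i\mu/2,-i\mu/2;1;-u^2)$ satisfies
\begin{eqnarray}
(uJ_u)_u+\frac{\mu^2u}{1+u^2}\,J=0\;,\qquad J(0)=\mu\;.
\end{eqnarray}
The function $J^2+(1+u^2)J_u^2/\mu^2$ has the derivative $-2J_u^2/(\mu^2u)\leq0$, so $|J|\leq\mu$. Therefore $|v_2|\leq\mu/z^2$ and $|v_2'|\leq2\mu/z^3$.

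The third component of (\ref{bloch}) gives a second formula,
\begin{eqnarray}
v_2=\frac{1}{\mu^2}\int_0^\infty z(zu-1)e^{-zu}J(u)\,du\;.
\end{eqnarray}
On $\xi>0$, the integral of $|\xi-1|e^{-\xi}$ is $2/e$ and the total variation of $\xi(\xi-1)e^{-\xi}$ is below $0.95$. Hence $|v_2|\leq1/\mu$ and $|v_2'|\leq1/(\mu z)$. Taking geometric means with the previous bounds, we also have $|v_2|\leq1/z$ and $|v_2'|\leq\sqrt2/z^2$.

Let $\bm{d}=H\partial_H\bm{v}-(0,v_2,0)$, the derivative being taken at fixed $p$ and $m$. Differentiating (\ref{bloch}), we find
\begin{eqnarray}
z\bm{d}'=\bm{d}\times(\mu,0,z)-2z\,(0,v_2',0)\;.
\end{eqnarray}
The first term is a rotation, and $\bm{d}\to0$ as $z\to\infty$ by Watson's lemma applied to (\ref{v}). So $|H\partial_H\bm{v}|\leq|v_2|+2\int_z^\infty|v_2'|\,dz$, which is at most $3\mu/z^2$ and also at most $4/z$. In terms of the matrix norm,
\begin{eqnarray}
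\|\partial_HQ\|\leq\min\left\{\frac{3m}{4p^2}\,,\;\frac{1}{p}\right\}\;.\label{dQ}
\end{eqnarray}

Consider now the true evolution of a homogeneous state $P(t,\bm{p})$ with $P=Q$ at some earlier time $t_0$. An example is the Bunch-Davies vacuum of an initial de Sitter stage. At fixed comoving momentum, $\dot{p}=-Hp$ and $\dot{P}=-i[h_0,P]$, so
\begin{eqnarray}
\frac{d}{dt}(P-Q)=-i[h_0,P-Q]-\dot{H}\,\partial_HQ\;.
\end{eqnarray}
The commutator preserves the norm, and the momentum at the time $t'$ was $p\,a(t)/a(t')$. By (\ref{dQ}),
\begin{eqnarray}
\|P-Q\|(t,\bm{p})\leq\min\left\{\frac{3mI_2}{4p^2}\,,\;\frac{I_1}{p}\right\}\;,\qquad
I_j=\int_{t_0}^t|\dot{H}(t')|\left[\frac{a(t')}{a(t)}\right]^jdt'\;.
\end{eqnarray}
The operator $p^{-2}$ has the kernel $1/(4\pi|\bm{x}-\bm{x}'|)$, whose integral over $B$ is at most $\rA^2/2$. For a normalized mode in $B$, the Schur test gives $\langle f,p^{-2}f\rangle\leq\rA^2/2$, and then $\langle f,p^{-1}f\rangle\leq\rA/\sqrt2$. Combining this with (\ref{Q}), we obtain for every such mode
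\begin{eqnarray}
\Delta\equiv\left|\langle\hat{a}(f)^\dagger\hat{a}(f)\rangle-\int\frac{d\rho_f(\omega)}{e^{2\pi\rA\omega}+1}\right|
\leq\min\left\{\frac38\,m\rA^2I_2\,,\;\frac{\rA I_1}{\sqrt2}\right\}\;.\label{bound}
\end{eqnarray}
If $|\dot{H}|\leq\epsilon H^2$ between $t_0$ and $t$, then $d(Ha^j)/dt\geq(j-\epsilon)H^2a^j$, so $I_j\leq\epsilon H/(j-\epsilon)$ for $\epsilon<j$. For $\epsilon<1$ this gives
\begin{eqnarray}
\Delta\leq\min\left\{\frac{3\epsilon}{8(2-\epsilon)}\,\frac{m}{H}\,,\;\frac{\epsilon}{\sqrt2\,(1-\epsilon)}\right\}\;,\label{slow}
\end{eqnarray}
and the first bound holds up to $\epsilon<2$. This is result (iv). The bound does not grow with the duration of the expansion. It vanishes as $m\to0$, and it is of order $\epsilon$ for all masses.

The temperature found in \cite{cai1,li} is thus more than a lowest-order WKB estimate for a slowly moving horizon. For massless fermions it is the exact temperature of all modes inside the horizon, and it is the only exact temperature that a spherical spacelike slice can have. The two values (\ref{two}) do not contradict each other, since they belong to the Kodama energies of different slices through the same sphere. In a flat universe filled with radiation, for example, $T_{KH}=0$, while the spectrum (\ref{exact}) has the temperature $H/2\pi$.

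It should be kept in mind that we have treated a free field on a fixed background, and that the bound for massive fermions has been derived only for $k=0$. The value $T_{KH}$ appears here as a limit of spacelike slices, and we have not quantized on a null slice. Moreover, our spectrum refers to the Kodama energy at one instant, as in the tunneling calculation. The response of a detector switched on for many Hubble times is a different observable, which in general is not thermal \cite{obadia,acq}.

\end{document}
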